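# A short proof of the Bochner–gradient equivalence and its self-improvement on tamed spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erbar, Rigoni, Sturm and Tamanini proved that Bochner inequalities with a distribution-valued Ricci bound $\kappa$ are equivalent to Feynman–Kac gradient estimates. They also proved that the $L^2$ versions imply the $L^1$ versions when $\kappa$ is a measure of extended Kato class. We give short proofs of both results. The equivalence follows from one resolvent step. The self-improvement follows from an estimate for the quotient $\Gamma(f)/g$, in which the Markov property lets $g$ depend on the whole path. No Hessian or measure-valued $\Gamma_2$ is used, and the proof applies to every 2-moderate distribution.

## 1. The theorem

We use the setting and normalization of [ERST], whose results are numbered as in the arXiv version of September 2020.

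Let $(X,\mathcal E,\mathfrak m)$ be a quasi-regular, strongly local Dirichlet space with domain $\mathcal F$ and carré du champ $\Gamma$, so that $\mathcal E(f,g)=\frac12\int\Gamma(f,g)\,d\mathfrak m$. Let $L$ be its generator, $P_t$ its semigroup, and $(B_t)$ its diffusion, with lifetime $\zeta$. Write
$$|\nabla f|=\Gamma(f)^{1/2},\qquad \langle f,g\rangle=\int fg\,d\mathfrak m,\qquad L^2_b=L^2\cap L^\infty,\qquad \mathcal F_b=\mathcal F\cap L^\infty .$$
Inequalities between functions hold $\mathfrak m$-a.e.

A quasi-local distribution $\kappa\in\mathcal F^{-1}_{\rm qloc}$ has an additive functional $A_t$, which depends linearly on $\kappa$, and a Feynman–Kac semigroup
$$P^\kappa_tg(x)=\mathbb E_x\big[e^{-A_t}g(B_t);\,t<\zeta\big].$$
The distribution is *moderate* if $\sup_{t\le1}\|P^\kappa_t1\|_\infty<\infty$, and *$q$-moderate* if $q\kappa$ is moderate. By Jensen's inequality, $q$-moderate implies $q'$-moderate for $0<q'<q$. For moderate $\kappa$, the semigroup is self-adjoint and strongly continuous on $L^2$, with generator $L^\kappa$ and closed form $\mathcal E^\kappa$. It is exponentially bounded on $L^1$ and $L^\infty$.

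For $p\in\{1,2\}$ and $N\in[1,\infty]$ put
$$\Theta_p(f)=\tfrac{2p}{N}\,|\nabla f|^{p-2}(Lf)^2 .$$
As in [ERST], $|\nabla f|^{-1}$ is read as $0$ on $\{\Gamma(f)=0\}$, and $|\nabla f|^0=1$.

The **Bochner inequality** $\mathsf{BE}_p(\kappa,N)$ is
$$\langle L^{p\kappa/2}\varphi,|\nabla f|^p\rangle\ \ge\ \big\langle\varphi,\ p|\nabla f|^{p-2}\Gamma(f,Lf)+\Theta_p(f)\big\rangle$$
for all $f\in D(L)$ with $Lf\in\mathcal F$ and all $0\le\varphi\in D(L^{p\kappa/2})$. For $p=2$, the functions $\varphi$ and $L^\kappa\varphi$ are also required to be bounded.

The **gradient estimate** $\mathsf{GE}_p(\kappa,N)$ is
$$|\nabla P_tf|^p+\int_0^tP_s^{p\kappa/2}\,\Theta_p(P_{t-s}f)\,ds\ \le\ P_t^{p\kappa/2}|\nabla f|^p\qquad(f\in\mathcal F,\ t>0).$$

**Theorem.** *Let $\kappa\in\mathcal F^{-1}_{\rm qloc}$ and $N\in[1,\infty]$.*

- **(A)** *If $p\in\{1,2\}$ and $p\kappa/2$ is moderate, then $\mathsf{BE}_p(\kappa,N)\Leftrightarrow\mathsf{GE}_p(\kappa,N)$.*
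- **(B)** *If $\kappa$ is moderate, then $\mathsf{GE}_1(\kappa,N)\Rightarrow\mathsf{GE}_2(\kappa,N)$.*
- **(C)** *If $\kappa$ is $q$-moderate for some $q>1$, then $\mathsf{BE}_2(\kappa,\infty)\Rightarrow\mathsf{GE}_1(\kappa,\infty)$.*

*In particular, for every 2-moderate distribution, the four conditions with $N=\infty$ are equivalent.*

This contains the main results of [ERST], Theorems 1.2 and 1.3. A signed measure is of *extended Kato class* if the additive functional of $|\kappa|$ satisfies $\lim_{t\to0}\|\mathbb E_\cdot A_t^{|\kappa|}\|_\infty<1$. The same then holds for $q\kappa$ with $q>1$ close to $1$. By Khasminskii's lemma such measures therefore satisfy the hypothesis of (C).

The restriction to $N=\infty$ in (C) is necessary. The finite-$N$ version stated in [ERST, Theorem 6.9] fails on $\mathbb R^n$ (Section 7).

### Previous results

Parts (A) and (B) are Theorems 3.4, 3.6 and Proposition 3.7 of [ERST]. Sturm [St] had treated the $L^1$ equivalence for $\kappa\in W^{-1,\infty}$. The proof of (A) in [ERST] is the Bakry–Émery interpolation [BE], which for $p=1$ differentiates $|\nabla P_tf|$ in time.

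Self-improvement is due to Bakry [Ba] for smooth diffusions, and to Savaré [Sa] for Dirichlet spaces with constant $\kappa$. It was extended to variable bounds in [BHS] and to the extended Kato class in [ERST, Section 6]. The later treatments that I know, including [Br], [EXK] and [Pi], quote or follow Savaré's method. That method has five steps:

1. Prove $L^\infty$-to-Lipschitz regularization.
2. Use potential theory to define measure-valued versions of $L^\kappa$ and $\Gamma_2$.
3. Prove product and chain rules for these measures, and take absolutely continuous parts.
4. Deduce a pointwise Hessian estimate.
5. Run another interpolation with a regularized square root.

### What is new

Our proof of (A) uses only the tangent inequality of a convex function. It never differentiates $|\nabla f|$, so the set $\{\Gamma(f)=0\}$ needs no separate treatment.

Our proof of (C) uses none of the five steps. We show that $\mathsf{BE}_2(\kappa,\infty)$ implies
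$$\frac{\Gamma(P_tf)}{c+P_tg}\le P^\kappa_t\Big(\frac{\Gamma(f)}{c+g}\Big)\qquad(g\ge0,\ c>0).$$
By the Markov property, $g(B_t)$ may be replaced by a functional of the path. The choice $e^{-A_t/2}|\nabla f|(B_t)$ gives $\mathsf{GE}_1$. Since $|\kappa|$ never appears, $\kappa$ need not be a measure. To my knowledge (C) is new in this generality.

Several ingredients are borrowed. The resolvent step is modelled on the link between Kato's inequality and semigroup domination [HSU, Si]. Lemma 1 is an observation from [Sa, Lemma 2.6]. The quadratic perturbation in Section 5 is Bakry's. For $g=f$, the quotient estimate is the Fisher information estimate of [BE]. Induction over cylinder functions is a standard device on path space, as in [Hs].

## 2. Standard facts used

None of the following involves a curvature assumption.

**(F1) Calculus** [BH, Chapter I]. The map $\Gamma:\mathcal F\times\mathcal F\to L^1$ is continuous. It satisfies the pointwise Cauchy–Schwarz inequality and the Leibniz and chain rules. If $f,g\in D(L)$ are bounded, $\Gamma(f),\Gamma(g)\in L^2$, and $\Phi$ is smooth, then $\Phi(f,g)-\Phi(0,0)\in D(L)$ and
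$$L\Phi(f,g)=\Phi_1Lf+\Phi_2Lg+\tfrac12\big(\Phi_{11}\Gamma(f)+2\Phi_{12}\Gamma(f,g)+\Phi_{22}\Gamma(g)\big).$$
Here and below, $L$ and $\Gamma$ ignore additive constants.

**(F2) Resolvents.** Let $S_t=e^{tH}$ be the Feynman–Kac semigroup of a moderate distribution. For small $\tau>0$ put
$$J_\tau=(1-\tau L)^{-1},\qquad K_\tau=(1-\tau H)^{-1}=\int_0^\infty e^{-s}S_{\tau s}\,ds .$$
These operators are symmetric and preserve positivity. Their $n$-th powers are uniformly bounded on $L^1$ and $L^\infty$ while $n\tau$ stays bounded.

Suppose $\tau\to0$ and $n\tau\to t\ge0$. By the spectral theorem, $K_\tau^n\to S_t$ and $J_\tau^n\to P_t$ strongly, on $L^2$ and on the respective form domains. If $t>0$, then also $LJ_\tau^n\to LP_t$ strongly on $L^2$.

We say that $\varphi_n\to\varphi$ *boundedly* if the convergence is in $L^2$ and $\sup_n\|\varphi_n\|_\infty<\infty$. In that case $\langle\varphi_n,h_n\rangle\to\langle\varphi,h\rangle$ whenever $h_n\to h$ in $L^1$ or in $L^2$.

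**(F3) The Feynman–Kac formula.** Given $\kappa$ and $q>1$, there are quasi-open sets $G_j$ with the following properties. Let $\mathcal F_j$ consist of the functions in $\mathcal F$ vanishing q.e. outside $G_j$. For $r\in\{1,q\}$, the form
$$\mathcal E(a,b)+r\,\kappa(ab)\qquad(a,b\in\mathcal F_j\cap L^\infty)$$
extends to a closed semibounded form on $\mathcal F_j$. Its semigroup is the Feynman–Kac semigroup of $r\kappa$ killed on leaving $G_j$. These killed semigroups are dominated by $P^{r\kappa}_t$, and they converge strongly to it when $r\kappa$ is moderate.

This is the formula of [CFKZ], in the localized form used to construct $\mathcal E^\kappa$ in [ERST, Section 2.5] (take a diagonal sequence of the nests there). For measures of extended Kato class and $q$ close to $1$, it is classical and holds with $G_j=X$ [AM, SV]. The proof of (A) does not use it.

## 3. Proof of (A)

Put $H=L^{p\kappa/2}$, $S_t=e^{tH}$, $\Theta=\Theta_p$, and
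$$\Psi(f)=|\nabla f|^p,\qquad \Psi'(f)h=p|\nabla f|^{p-2}\Gamma(f,h).$$
Cauchy–Schwarz gives the tangent inequality
$$\Psi(h)\ge\Psi(f)+\Psi'(f)(h-f). \tag{1}$$
On $\{\Gamma(f)=0\}$ it only says that $\Psi(h)\ge0$. For finite $N$ we also need that
$$(\varphi,f)\mapsto\langle\varphi,\Theta(f)\rangle\quad\text{is lower semicontinuous on }L^2_+\times D(L), \tag{2}$$
where $D(L)$ has the graph norm. This is Fatou's lemma along a.e. convergent subsequences.

**$\mathsf{BE}_p\Rightarrow\mathsf{GE}_p$.** Let $h\in\mathcal F$ and $0\le\varphi\in L^2_b$. Apply $\mathsf{BE}_p$ to $f=J_\tau h$ with the test function $K_\tau\varphi$. Both are admissible, because $\tau Lf=f-h$ and $\tau HK_\tau\varphi=K_\tau\varphi-\varphi$. Using (1),
$$\langle K_\tau\varphi-\varphi,\Psi(f)\rangle\ \ge\ \langle K_\tau\varphi,\Psi'(f)(f-h)+\tau\Theta(f)\rangle\ \ge\ \langle K_\tau\varphi,\Psi(f)-\Psi(h)+\tau\Theta(f)\rangle .$$
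Cancel $\langle K_\tau\varphi,\Psi(f)\rangle$. Since $\varphi$ is arbitrary,
$$\Psi(J_\tau h)+\tau K_\tau\Theta(J_\tau h)\le K_\tau\Psi(h). \tag{3}$$
Iterating,
$$\Psi(J_\tau^nh)+\tau\sum_{i=1}^nK_\tau^i\,\Theta(J_\tau^{n+1-i}h)\le K_\tau^n\Psi(h).$$
Take $\tau=t/n$, pair with $\varphi$, and let $n\to\infty$. For $N=\infty$ this gives $\mathsf{GE}_p$ by (F2). For finite $N$, the sum contributes
$$\int_0^t\langle K^i_\tau\varphi,\Theta(J_\tau^{n+1-i}h)\rangle\,ds,\qquad i=\lceil s/\tau\rceil .$$
By (F2), (2) and Fatou's lemma, its lower limit is at least $\int_0^t\langle S_s\varphi,\Theta(P_{t-s}h)\rangle\,ds$, as required.

**$\mathsf{GE}_p\Rightarrow\mathsf{BE}_p$.** For admissible $f$ and $\varphi$, the gradient estimate and (1) give
$$\langle S_t\varphi-\varphi,\Psi(f)\rangle\ \ge\ \langle\varphi,\Psi'(f)(P_tf-f)\rangle+\int_0^t\langle S_s\varphi,\Theta(P_{t-s}f)\rangle\,ds .$$
Divide by $t$ and let $t\to0$. We have $(P_tf-f)/t\to Lf$ in $\mathcal F$, and $(S_t\varphi-\varphi)/t\to H\varphi$ in $L^2$, boundedly if $p=2$. Together with (2), this gives $\mathsf{BE}_p$. ∎

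For $N=\infty$, part (B) is the Cauchy–Schwarz inequality $(P_t^{\kappa/2}u)^2\le P_t^\kappa(u^2)$. Finite $N$ is treated in Section 7.

## 4. Three lemmas

In Sections 4–6, $\kappa$ is $q$-moderate for some $q>1$. We put $H=L^\kappa$ and $\mathcal D=D(\mathcal E^\kappa)$, and $K_\tau$ is the resolvent of $H$.

**Lemma 1.** *Let $U,v\in L^2$ with $U\ge0$. Suppose that $\langle H\varphi,U\rangle\ge\langle\varphi,v\rangle$ for all $0\le\varphi\in D(H)$ with $\varphi$ and $H\varphi$ bounded. Then $U\in\mathcal D$.*

*Proof.* We have $\langle HK_\tau\varphi,U\rangle\ge\langle K_\tau\varphi,v\rangle$ for $0\le\varphi\in L^2_b$, and by continuity for $\varphi=U$. So $\langle-HK_\tau U,U\rangle$ stays bounded above as $\tau\to0$. By the spectral theorem, $U\in\mathcal D$. ∎

We write $o(\tau)$ for functions $r_\tau\in L^1+L^2$ such that $\langle\varphi,r_\tau\rangle/\tau\to0$ for every $\varphi\in L^2_b$. This property is preserved under multiplication by a fixed bounded function.

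The next lemma expresses the fact that $H-L$ commutes with multiplication.

**Lemma 2.** *The space $\mathcal D$ embeds continuously in $\mathcal F$. If $k\in\mathcal D$, and $w$ is a constant plus a bounded function in $D(L)$, then*
$$K_\tau(wk)=wK_\tau k+\tau\big(k\,Lw+\Gamma(w,k)\big)+o(\tau). \tag{4}$$

*Proof.* Let $\mathfrak a_j$ be the form in (F3) with $r=1$, and let $K^j_\tau$ be its resolvent. The killed semigroups for $r=q$ are dominated by $P_t^{q\kappa}$, so their forms have a common lower bound $-\omega\le0$. With $\varepsilon=1-1/q$, it follows that
$$\varepsilon\,\mathcal E(v)\le\mathfrak a_j(v)+\omega\|v\|_2^2\qquad(v\in\mathcal F_j).$$
For fixed small $\tau$ and $k\in L^2$, this gives $\varepsilon\tau\,\mathcal E(K^j_\tau k)\le\langle k,K_\tau^jk\rangle$. Hence $K^j_\tau k\to v:=K_\tau k$ weakly in $\mathcal F$, and
$$\varepsilon\tau\,\mathcal E(v)\le\langle k,v\rangle=\|v\|_2^2+\tau\mathcal E^\kappa(v).$$
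Such $v$ are dense in $\mathcal D$, which proves the embedding.

Formula (4) is trivial for constant $w$, so let $w\in D(L)\cap L^\infty$. Take $\varphi,k\in L^2_b$ and put $a=K_\tau^j\varphi$ and $b=K_\tau^jk$. The functions $a,b,wa,wb$ are bounded and lie in $\mathcal F_j$. Test the resolvent equation for $b$ with $wa$, and the one for $a$ with $wb$. On subtracting, the terms $\kappa(wab)$ cancel:
$$\begin{aligned}
\langle a,wk\rangle-\langle\varphi,wb\rangle&=\tau\big(\mathfrak a_j(wa,b)-\mathfrak a_j(a,wb)\big)\\
&=\frac\tau2\int\big(a\,\Gamma(w,b)-b\,\Gamma(w,a)\big)\,d\mathfrak m\\
&=\tau\langle a,\ b\,Lw+\Gamma(w,b)\rangle .
\end{aligned}$$
The last step uses $\langle ab,Lw\rangle=-\mathcal E(ab,w)$.

Let $j\to\infty$. Then $a\to K_\tau\varphi$ boundedly, so $a|\nabla w|$ converges in $L^2$. Also $b\to K_\tau k$ in $L^2$ and weakly in $\mathcal F$. Therefore
$$\langle\varphi,K_\tau(wk)-wK_\tau k\rangle=\tau\big\langle K_\tau\varphi,\ (K_\tau k)Lw+\Gamma(w,K_\tau k)\big\rangle .$$
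Both sides are continuous in $k\in L^2$, so this holds for all $k\in L^2$. If $k\in\mathcal D$, then $K_\tau k\to k$ in $\mathcal D$ as $\tau\to0$, hence in $\mathcal F$. Since $K_\tau\varphi\to\varphi$ boundedly, (4) follows. ∎

Let
$$\mathcal T=\{f:\ f\in D(L^n)\text{ and }L^nf\in L^\infty\text{ for all }n\ge0\}.$$
This space is invariant under $L$ and $J_\tau$. It contains $\int\eta(s)P_sh\,ds$ for all $h\in L^2_b$ and $\eta\in C_c^\infty(0,\infty)$. So $\mathcal T$ is dense in $\mathcal F$, and its nonnegative elements are dense in $L^2_+$.

**Lemma 3.** *If $\mathsf{BE}_2(\kappa,\infty)$ holds, then $\Gamma(f,g)\in\mathcal D$ for all $f,g\in\mathcal T$.*

*Proof.* Fix a small $\tau$ and write $f=J_\tau h$ with $h=f-\tau Lf\in\mathcal T$. For $0\le\varphi\in L^2_b$ put $a=K_\tau\varphi\in\mathcal F_b$. By (3), the Leibniz rule and the embedding in Lemma 2,
$$\langle\varphi,\Gamma(f)\rangle\le\langle a,\Gamma(h)\rangle=-2\langle ah,Lh\rangle-\langle h,\Gamma(h,a)\rangle\le C\|a\|_{\mathcal F}\le C'\|\varphi\|_2 .$$
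Thus $\Gamma(f)\in L^2$ for every $f\in\mathcal T$. By polarization, $\Gamma(f,Lf)\in L^2$. Now $\mathsf{BE}_2$ and Lemma 1 give $\Gamma(f)\in\mathcal D$. Polarize once more. ∎

## 5. The quotient estimate

**Proposition 4.** *Assume $\mathsf{BE}_2(\kappa,\infty)$. For $f\in\mathcal F$, bounded measurable $g\ge0$, and $c,t>0$,*
$$\frac{\Gamma(P_tf)}{c+P_tg}\le P_t^\kappa\Big(\frac{\Gamma(f)}{c+g}\Big). \tag{5}$$

*Proof.* First let $f,g\in\mathcal T$ with $g\ge0$. Put
$$U=\Gamma(f),\qquad V=\Gamma(f,g),\qquad W=\Gamma(g).$$
By Lemma 3 these lie in $\mathcal D\subset\mathcal F$. By (F1), formula (4) applies whenever $w$ is a smooth function of $(f,g)$.

*Step 1: a quadratic perturbation.* For real $a,b,\lambda$ put $\alpha=f-a$, $\beta=g-b$, and
$$F=f+\lambda(\alpha\beta-ab)\in D(L).$$
Then
$$\begin{aligned}
\Gamma(F)&=(1+\lambda\beta)^2\,U+2\lambda\alpha(1+\lambda\beta)\,V+\lambda^2\alpha^2\,W,\\
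LF&=Lf+\lambda(\alpha Lg+\beta Lf+V)\in\mathcal F .
\end{aligned}$$
By (3), $\Gamma(J_\tau F)\le K_\tau\Gamma(F)$. We expand both sides to first order in $\tau$. On the left, $(J_\tau F-F)/\tau=J_\tau LF\to LF$ in $\mathcal F$, so
$$\Gamma(J_\tau F)=\Gamma(F)+2\tau\Gamma(F,LF)+o(\tau).$$
On the right, apply (4) to each of the three terms $wk$ of $\Gamma(F)$.

All resulting expressions are polynomials of bounded degree in $(a,b,\lambda)$, and each coefficient of the remainders is $o(\tau)$. For fixed $\tau$, the inequality holds outside one null set for all rational parameters, hence for all real ones. We may therefore substitute bounded measurable functions for $a,b,\lambda$ *after* expanding, and the remainders stay $o(\tau)$.

At the point $x$ take $a=f(x)$ and $b=g(x)$, so that $\alpha=\beta=0$ there. The data for (4) become:

| $k$ | $w$ | value of $w$ | $Lw$ | $\Gamma(w,k)$ |
|---|---|---|---|---|
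| $U$ | $(1+\lambda\beta)^2$ | $1$ | $2\lambda Lg+\lambda^2W$ | $2\lambda\Gamma(g,U)$ |
| $V$ | $2\lambda\alpha(1+\lambda\beta)$ | $0$ | $2\lambda Lf+2\lambda^2V$ | $2\lambda\Gamma(f,V)$ |
| $W$ | $\lambda^2\alpha^2$ | $0$ | $\lambda^2U$ | $0$ |

With $M=U\,Lg+V\,Lf+\Gamma(f,V)$, the inequality reads
$$U+2\tau\big(\Gamma(f,Lf)+\lambda M\big)\le K_\tau U+2\tau\big(\lambda M+\lambda\Gamma(g,U)+\lambda^2(UW+V^2)\big)+o(\tau).$$
The terms $\lambda M$ cancel, and $V^2\le UW$. So, for every bounded measurable $\lambda$,
$$K_\tau U\ge U+\tau\big(2\Gamma(f,Lf)-2\lambda\Gamma(g,U)-4\lambda^2UW\big)+o(\tau). \tag{6}$$

*Step 2: a Bochner inequality for the quotient.* Put $\rho=1/(c+g)$. By (4),
$$K_\tau(\rho U)=\rho K_\tau U+\tau\big(-\rho^2U\,Lg+\rho^3UW-\rho^2\Gamma(g,U)\big)+o(\tau).$$
Insert (6) with $\lambda=-\rho/2$. The terms containing $UW$ and $\Gamma(g,U)$ cancel, leaving
$$K_\tau(\rho U)\ge\rho U+\tau\big(2\rho\,\Gamma(f,Lf)-\rho^2U\,Lg\big)+o(\tau).$$
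Pair with $0\le\varphi\in D(H)\cap L^\infty$, subtract $\langle\varphi,\rho U\rangle$, divide by $\tau$, and let $\tau\to0$:
$$\langle H\varphi,\rho U\rangle\ge\big\langle\varphi,\ 2\rho\,\Gamma(f,Lf)-\rho^2U\,Lg\big\rangle. \tag{7}$$

*Step 3: the resolvent step again.* Define
$$\Psi(f,g)=\frac{\Gamma(f)}{c+g},\qquad \Psi'(f,g)(f_1,g_1)=2\rho\,\Gamma(f,f_1)-\rho^2\Gamma(f)\,g_1 .$$
Then (7) says that $\langle H\varphi,\Psi(f,g)\rangle\ge\langle\varphi,\Psi'(f,g)(Lf,Lg)\rangle$. The tangent inequality (1) holds for this $\Psi$ as well. Indeed, for $g_1\ge0$ it reads
$$\frac{\Gamma(f_1)}{c+g_1}\ge2\rho\,\Gamma(f,f_1)-\rho^2\Gamma(f)(c+g_1),$$
which follows from Cauchy–Schwarz.

Since $J_\tau$ preserves $\mathcal T$ and positivity, the computation leading to (3), with $\Theta=0$, gives
$$\Psi(J_\tau f,J_\tau g)\le K_\tau\Psi(f,g).$$
The map $\Psi:\mathcal F\times L^2_+\to L^1$ is continuous. Iteration and (F2) therefore give (5) for $f,g\in\mathcal T$ with $g\ge0$, and density gives it for $f\in\mathcal F$ and $g\in L^2_+$. A bounded $g\ge0$ is an increasing limit of functions in $L^2_+$, and (5) passes to this limit by monotone and dominated convergence. ∎

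## 6. Proof of (C)

Fix $f\in\mathcal F$ and $c>0$. Put $Z_t=e^{-A_t}$ on $\{t<\zeta\}$ and $Z_t=0$ otherwise. By additivity, $Z_t=Z_s\cdot(Z_{t-s}\circ\theta_s)$, where $\theta_s$ is the time shift.

Call a random variable $\gamma$ *simple*, with $n$ steps and horizon $t$, if
$$\gamma=G(B_{t_0},\dots,B_{t_n})\,\mathbf 1_{\{t<\zeta\}},\qquad 0=t_0<\dots<t_n=t,$$
where $G\ge0$ is constant on the cells of a product of finite Borel partitions of $X$. We claim that for such $\gamma$,
$$\frac{\Gamma(P_tf)(x)}{c+\mathbb E_x\gamma}\le\mathbb E_x\Big[\frac{Z_t\,\Gamma(f)(B_t)}{c+\gamma}\Big]\qquad\text{for a.e. }x. \tag{8}$$

For $n=0$ we have $t=0$, and (8) is an equality. For $n\ge1$, put $s=t_1$ and let $x$ range over one cell of the first partition. Then $\gamma=\gamma'\circ\theta_s$ holds $\mathbb P_x$-a.s., for a fixed simple $\gamma'$ with $n-1$ steps and horizon $t-s$. Put $g(y)=\mathbb E_y\gamma'$, so that $\mathbb E_x\gamma=P_sg(x)$. Apply (5) to $P_{t-s}f$, then the induction hypothesis, then the Markov property:
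$$\begin{aligned}
\frac{\Gamma(P_tf)(x)}{c+P_sg(x)}
&\le\mathbb E_x\Big[Z_s\,\frac{\Gamma(P_{t-s}f)(B_s)}{c+g(B_s)}\Big]\\
&\le\mathbb E_x\Big[Z_s\,\mathbb E_{B_s}\Big[\frac{Z_{t-s}\Gamma(f)(B_{t-s})}{c+\gamma'}\Big]\Big]
=\mathbb E_x\Big[\frac{Z_t\Gamma(f)(B_t)}{c+\gamma}\Big].
\end{aligned}$$
This proves the claim.

Now take
$$\gamma=Z_t^{1/2}\,|\nabla f|(B_t).$$
Let $\mu$ be a probability measure equivalent to $\mathfrak m$ with bounded density. Then $\mathbb E_\mu\gamma^2=\int P_t^\kappa\Gamma(f)\,d\mu<\infty$. The variable $\gamma$ vanishes on $\{t\ge\zeta\}$ and is measurable for the completion of $\sigma(B_s:s\le t)$. Hence it is a limit in $L^1(\mathbb P_\mu)$ of simple variables with horizon $t$. Along a subsequence, the convergence holds in $L^1(\mathbb P_x)$ for a.e. $x$. By dominated convergence, with dominating function $\gamma^2/c$, inequality (8) holds for $\gamma$. Thus
$$\frac{\Gamma(P_tf)(x)}{c+\mathbb E_x\gamma}\le\mathbb E_x\Big[\frac{\gamma^2}{c+\gamma}\Big]\le\mathbb E_x\gamma .$$
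Let $c\downarrow0$ along a sequence. We obtain
$$|\nabla P_tf|(x)\le\mathbb E_x\gamma=P_t^{\kappa/2}|\nabla f|(x),$$
which is $\mathsf{GE}_1(\kappa,\infty)$. ∎

Jensen's inequality then gives $\Gamma(P_tf)^r\le P_t^{r\kappa}(\Gamma(f)^r)$ for every $r\ge\frac12$. The theorem is now proved for $N=\infty$.

## 7. Finite dimension

**Proof of (B) for $N<\infty$.** Let $f\in D(L)$ with $Lf\in\mathcal F$, and put $u=|\nabla f|$. We first show that $Lf=0$ a.e. on $\{u=0\}$.

By (A), $\mathsf{BE}_1(\kappa,N)$ holds, so $\langle L^{\kappa/2}\varphi,u\rangle\ge-\langle\varphi,|\nabla Lf|\rangle$ for admissible $\varphi$. The distribution $\kappa/2$ is 2-moderate, so Lemmas 1 and 2 apply to it and give $u\in\mathcal F$. For $\varphi\in\mathcal F_b$ and $\chi_\delta=(1-u/\delta)^+$,
$$2\,|\langle\chi_\delta\varphi,Lf\rangle|=\Big|\int\Gamma(f,\chi_\delta\varphi)\,d\mathfrak m\Big|\le\int_{\{0<u\le\delta\}}\big(u|\nabla\varphi|+|\varphi||\nabla u|\big)\,d\mathfrak m .$$
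Letting $\delta\to0$ gives $\int_{\{u=0\}}\varphi\,Lf\,d\mathfrak m=0$, which proves the assertion. Consequently $2u\,\Theta_1(f)=\Theta_2(f)$.

Square $\mathsf{GE}_1(\kappa,N)$, discard the square of the integral, and use Cauchy–Schwarz on the right:
$$\Gamma(P_tf)+2|\nabla P_tf|\int_0^tP_s^{\kappa/2}\Theta_1(P_{t-s}f)\,ds\le P_t^\kappa\Gamma(f).$$
Subtract $\Gamma(f)$, pair with a test function $\varphi$ admissible for $\mathsf{BE}_2$, divide by $t$, and let $t\to0$ as in Section 3. By (2), the integral term has lower limit at least $2\langle\varphi u,\Theta_1(f)\rangle=\langle\varphi,\Theta_2(f)\rangle$. This gives $\mathsf{BE}_2(\kappa,N)$, and (A) gives $\mathsf{GE}_2(\kappa,N)$. ∎

**Why (C) requires $N=\infty$.** The space $\mathbb R^n$ with $L=\frac12\Delta$ satisfies $\mathsf{BE}_2(0,n)$. Take $f\in C_c^\infty$ equal to $e^{x_1}$ on a ball, and a nonzero $0\le\varphi\in C_c^\infty$ supported in that ball. There
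$$L|\nabla f|=\tfrac12e^{x_1}=\frac{\Gamma(f,Lf)}{|\nabla f|},\qquad\text{while}\qquad\Theta_1(f)=\frac{e^{x_1}}{2N}>0 .$$
So $\mathsf{BE}_1(0,N)$ fails for every finite $N$.
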